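\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Prd}{\mathscr{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
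\DeclareMathOperator{\pr}{pr}

\title{Compactified Moduli of Nodal Sextic Curves via Two Boundary Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yu and Zheng proved that periods of $K3$ surfaces embed each irreducible component of the moduli space of plane sextics with $n$ nodes into an arithmetic quotient of type IV, and identify its GIT compactification with a Looijenga compactification. We give a simpler proof. Each component has dimension at least four, and two elementary estimates show that the two polarized compactifications agree outside subsets of dimension at most two. Their section rings therefore coincide. We use neither the functoriality of Looijenga compactifications nor the Shah--Looijenga comparison of compactifications for smooth sextics, which is recovered as the case $n=0$.
\end{abstract}

\maketitle

\section{Introduction}
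\label{section: introduction}

Families of plane curves with a prescribed number of nodes have been studied since Severi \cite{Sev21}, who showed that they are smooth of the expected dimension. In degree six they are accessible to Hodge theory, because a double plane branched along a sextic with simple (that is, ADE) singularities resolves to a $K3$ surface of degree $2$. The moduli spaces can then be compactified in two ways, by geometric invariant theory (GIT) or through the period domain. For the space of all sextics, Shah \cite{Sha80} described the GIT quotient, and Looijenga \cite[Theorem 8.6]{Loo03} identified it with the compactification that he attaches to a hyperplane arrangement in a type IV domain.

For nodal sextics the comparison was first made one family at a time. Matsumoto, Sasaki and Yoshida \cite{MSY92} treated six lines, Laza \cite{Laz09} a quintic and a line, and Gallardo, Martinez-Garcia and Zhang \cite{GMGZ18} a quartic and two lines. Yu and Zheng \cite{YZ23} then dealt with all nodal families at once, and Yu, Zheng and Zhong \cite{YZZ25} went on to arbitrary simple singularities. Both general proofs start from the Shah--Looijenga isomorphism. They restrict it by means of a functoriality theorem \cite[Theorem A.13]{YZ20}, which extends the map induced by a subdomain to a finite morphism of Looijenga compactifications. That theorem is proved by following the map through the successive stages of Looijenga's construction. Our purpose is to prove the theorem of Yu and Zheng without either of these two results.

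A \emph{singular type} $T$ is an irreducible component of the space of plane sextics with exactly $n$ nodes and no other singularities. It has a moduli space $\F_T$, a GIT compactification $\overline{\F}_T$, and a period map $\Prd\colon\F_T\to\Gamma\bs\DD$ to an arithmetic quotient of type IV. The periods in $\DD$ of those $K3$ surfaces of degree $2$ that are not double planes form a hyperplane arrangement $\calH_*$. We put $X=\Gamma\bs(\DD-\calH_*)$ and write $\overline{\Gamma\bs\DD}^{\calH_*}$ for the Looijenga compactification of $X$. The definitions are those of \cite{YZ23} and are recalled in \S\ref{section: nodal}.

\begin{thm}[Main Theorem, {\cite[Theorem 1.1]{YZ23}}]
\label{theorem: main}
Let $T$ be any singular type. Then $\Prd$ is an isomorphism of algebraic varieties from $\F_T$ onto a Zariski open subset of $\Gamma\bs\DD$ contained in $X$. It is the restriction of an isomorphism of projective varieties
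\[
\overline{\F}_T\cong\overline{\Gamma\bs\DD}^{\calH_*}.
\]
\end{thm}

Here is the strategy. The Torelli theorem identifies the moduli space $\calM_1$ of sextics with simple singularities with an arrangement complement $\widehat{X}$ of dimension $19$. Let $U$ be the part of $\overline{\F}_T$ lying over $\calM_1$. Then $U$ and $X$ are normalizations of the same subvariety, which gives a diagram
\[
\begin{tikzcd}
\overline{\F}_T & U \arrow[hook']{l}\arrow{r}{\cong}\arrow{d}{j} & X\arrow[hook]{r}\arrow{d}{\pi} & \overline{\Gamma\bs\DD}^{\calH_*}\\
 & \calM_1\arrow{r}{\cong} & \widehat{X} &
\end{tikzcd}
\]
compatible with the natural line bundles. The complements of $U$ and of $X$ in the top row have dimension at most $2$, whatever $T$ is (Lemmas \ref{lemma: GIT boundary} and \ref{lemma: Looijenga boundary}). A sextic has at most $15$ nodes, so $\dim\F_T\ge4$. By Hartogs extension the two compactifications have the same section ring, and the theorem follows.

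The method of comparing section rings in codimension one is Looijenga's \cite[Theorem 7.6]{Loo03}. He used it for smooth sextics, and Laza \cite{Laz09} used it for a quintic and a line. The comparison of two normalizations comes from \cite{YZ20,YZ23}, but here it is needed only over $\calM_1$. Lemma \ref{lemma: GIT boundary} also follows from Shah's classification \cite[Theorem 2.4]{Sha80}, and Lemma \ref{lemma: finite} is a case of \cite[Proposition A.1]{YZ20}; we prove both directly. Our contribution is Lemma \ref{lemma: Looijenga boundary}: the bound $2$, known for smooth sextics \cite{Loo03,Loo16}, holds for every $T$ because of a congruence modulo $4$. With it, Looijenga's argument for $n=0$ proves all cases together, and no morphism between Looijenga compactifications has to be constructed.

Apart from general facts on invariants and complex spaces, we quote the classical period theory of $K3$ surfaces (\S\ref{section: periods}) and the results needed to define the objects in Theorem \ref{theorem: main}. These are Severi's theorem, the stability of sextics with simple singularities, and Looijenga's construction (Theorem \ref{theorem: Looijenga}).

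\begin{rmk}
The argument needs dimension at least $4$, which holds in every case of Theorem \ref{theorem: main}. We make no claim about the families of smaller dimension that arise when one imposes symmetries \cite[\S5]{YZ23} or worse singularities \cite{YZZ25}.
\end{rmk}

\noindent\textbf{Structure of the paper:}
In \S\ref{section: periods} we recall the period map for sextics with simple singularities and match the two polarizations. In \S\ref{section: nodal} we bound the two boundaries and prove Theorem \ref{theorem: main}. Two examples are given in \S\ref{section: examples}. We work over $\CC$, and call a holomorphic map \emph{finite} if it is proper with finite fibers.

\section{Periods of Sextic Double Planes}
\label{section: periods}

The material of this section is classical, and involves no compactification of a period space.

Let $V=\CC^3$ and $G=\SL(V)$. Let $A$ be the ring of polynomial functions on $\Sym^6V^*$, and put $\overline{\calM}=\Proj A^G$. Let $W\subset\Sym^6V^*$ be the Zariski open set of forms defining reduced curves with at most simple singularities. Such forms are stable \cite[\S2]{Sha80}, so the projective equivalence classes of these curves make up an open subvariety $\calM_1\subset\overline{\calM}$.

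For $F\in W$, the minimal resolution $\widetilde{S}_F$ of the surface $y^2=F(x_0,x_1,x_2)$ in $\PP(3,1,1,1)$ is a $K3$ surface. It carries the pullback $H_F$ of the class of a line, and the nowhere vanishing holomorphic form
\[
\omega_F=\frac{x_0\,dx_1\wedge dx_2-x_1\,dx_0\wedge dx_2+x_2\,dx_0\wedge dx_1}{y}.
\]

Fix a vector $H$ with $H^2=2$ in the $K3$ lattice $\Lambda$, and put $\Lambda_0=H^\perp$. Let $\widehat{\DD}$ be one of the two components of $\{[z]\in\PP(\Lambda_{0,\CC})\mid z^2=0,\ z\cdot\bar z>0\}$. Let $\widehat{\Gamma}$ be the group of isometries of $\Lambda$ that fix $H$ and preserve $\widehat{\DD}$. It acts properly discontinuously on $\widehat{\DD}$.

A \emph{marking} is an isometry $H^2(\widetilde{S}_F,\ZZ)\to\Lambda$ taking $H_F$ to $H$ and $[\omega_F]$ into $\widehat{\DD}$. The markings form one $\widehat{\Gamma}$-orbit, so $\omega_F$ gives a point of the cone over $\widehat{\DD}$, well defined modulo $\widehat{\Gamma}$. This point depends holomorphically on $F$, since rational double points can be resolved simultaneously after a finite base change, locally on $W$ \cite{Bri71}. Passing to $[\omega_F]$, we get the period map $\widehat{\Prd}\colon\calM_1\to\widehat{\Gamma}\bs\widehat{\DD}$.

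The vectors of square $-2$ and divisibility $2$ in $\Lambda_0$ form the set
\[
\Delta=\{H-2e\mid e\in\Lambda,\ e^2=0,\ e\cdot H=1\}.
\]
Since $(H-2e_1)\cdot(H-2e_2)=4\,e_1\cdot e_2-2$, we have
\begin{equation}
\label{equation: congruence}
\delta_1\cdot\delta_2\equiv2\pmod4\qquad\text{for all }\delta_1,\delta_2\in\Delta.
\end{equation}
Let $\calH_\infty\subset\widehat{\DD}$ be the union of the hyperplane sections $\delta^\perp$ with $\delta\in\Delta$, and put $\widehat{X}=\widehat{\Gamma}\bs(\widehat{\DD}-\calH_\infty)$.

\begin{thm}[Torelli theorem for double planes]
\label{theorem: Torelli}
The map $\widehat{\Prd}$ is a biholomorphism from $\calM_1$ onto $\widehat{X}$.
\end{thm}

\begin{proof}
By the global Torelli theorem and the surjectivity of the period map \cite[Chapters 6--8]{Huy16}, the points of $\widehat{\Gamma}\bs\widehat{\DD}$ correspond bijectively to the isomorphism classes of $K3$ surfaces $S$ with a nef class $H$ of square $2$. The system $|H|$ defines a morphism of degree two onto $\PP^2$ if and only if no $e\in\Pic(S)$ has $e^2=0$ and $e\cdot H=1$; see \cite{May72} and \cite[Proposition 1.7]{Ura88}. In that case $(S,H)\cong(\widetilde{S}_F,H_F)$ for some $F\in W$, and the branch curve is determined by $(S,H)$ up to projective equivalence. Thus $\widehat{\Prd}\colon\calM_1\to\widehat{X}$ is a holomorphic bijection of connected normal complex spaces, hence a biholomorphism.
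\end{proof}

From now on $k$ is a sufficiently divisible positive integer. Then $\calO(k)$ is an ample line bundle on $\overline{\calM}$. Its holomorphic sections over an open subset of $\calM_1$ are the $G$-invariant holomorphic functions, homogeneous of degree $k$, on the preimage of that subset in $W$.

Likewise, any arithmetic quotient of a type IV domain carries the automorphic line bundle $\calL^{2k}$. Its sections over an open subset are the invariant holomorphic functions, homogeneous of degree $-2k$, on the preimage of that subset in the cone over the domain. For both bundles, the local generators are the functions without zeros.

\begin{lem}
\label{lemma: bundles}
There is an isomorphism $\widehat{\Prd}^*\calL^{2k}\cong\calO(k)|_{\calM_1}$ of holomorphic line bundles.
\end{lem}

\begin{proof}
An element $g\in G$ induces an isomorphism $\widetilde{S}_F\to\widetilde{S}_{gF}$ that pulls $\omega_{gF}$ back to $\omega_F$. The map $y\mapsto ty$ induces an isomorphism $\widetilde{S}_F\to\widetilde{S}_{t^2F}$ that pulls $\omega_{t^2F}$ back to $t^{-1}\omega_F$. So for a local section $s$ of $\calL^{2k}$, the function $F\mapsto s(\omega_F)$ is $G$-invariant and homogeneous of degree $k$. It has no zeros if $s$ has none, so generators go to generators.
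\end{proof}

\section{Moduli of Nodal Sextics and Their Compactifications}
\label{section: nodal}

Fix a singular type $T$ with $n$ nodes, and let $\Sigma\subset\PP\Sym^6V^*$ be the corresponding locally closed subvariety. By Severi's theorem (see \cite[\S4.7]{Ser06}), $\Sigma$ is smooth of dimension $27-n$. If a curve in $\Sigma$ has $l$ irreducible components, of geometric genera $g_1,\dots,g_l$, then its arithmetic genus is $10=\sum g_i+n-l+1$. Hence $n\le 9+l\le15$.

\subsection{The GIT compactification and its boundary}
\label{subsection: GIT}

Let $\widetilde{\Sigma}$ be the normalization of the closure of $\Sigma$, polarized by the pullback of $\calO(1)$. Its section ring $B=\bigoplus_{d\ge0}H^0(\widetilde{\Sigma},\calO(d))$ is a normal domain and a finite $A$-module.

\begin{de}
The moduli space of type $T$ is $\F=\F_T=G\bs\Sigma$, and its GIT compactification is $\overline{\F}=\overline{\F}_T=\Proj B^G$.
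\end{de}

Since $G$ is reductive, $B^G$ is a normal domain and a finite $A^G$-module. So $\overline{\F}$ is a normal projective variety with a finite morphism $j\colon\overline{\F}\to\overline{\calM}$, and $j^*\calO(k)$ is ample. As $\Sigma$ is smooth, it is an open subset of $\widetilde{\Sigma}$, and its points are stable there \cite[Theorem 1.19]{MFK94}. Thus $\F$ is a dense Zariski open subset of $\overline{\F}$ on which $j$ is injective, and
\begin{equation}
\label{equation: dim F}
\dim\F=19-n\ge4.
\end{equation}
Put $U=j^{-1}(\calM_1)$, so that $\F\subset U\subset\overline{\F}$.

\begin{lem}
\label{lemma: GIT boundary}
We have $\dim(\overline{\F}-U)\le2$.
\end{lem}

\begin{proof}
As $j$ is finite, it is enough to bound $\overline{\calM}-\calM_1$. Consider the four irreducible families of sextic forms
\begin{equation}
\label{equation: families}
x_0^2f_4(x_1,x_2),\qquad \sum_{b=0}^3c_b(x_0x_2)^bx_1^{6-2b},\qquad q_1^2q_2,\qquad h^2,
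\end{equation}
where $f_4$ is a binary quartic, $q_1,q_2$ are ternary quadratic forms, and $h$ is a ternary cubic. Up to projective equivalence, a general member of each family depends on at most two parameters. Indeed, binary quartics and plane cubics have one modulus. In the second family we can rescale to get $c_0=c_3=1$. In the third we can take $q_1=x_0^2+x_1^2+x_2^2$ and $q_2=x_0^2+ux_1^2+vx_2^2$. So the semistable members of these families have image of dimension at most $2$ in $\overline{\calM}$.

Invariants are constant on orbit closures. It therefore suffices to show that the closure of $GF$ in $\Sym^6V^*$ meets one of the families whenever $F\notin W$ is nonzero. If $F$ has a multiple conic or a multiple cubic, it lies in the third or fourth family. Otherwise, by the description of simple singularities in \cite[II.8]{BHPV04}, one of the following two cases occurs.

\emph{The curve has a point of multiplicity at least $4$, or a multiple line.} Take the point to be $[1:0:0]$, or the line to be $x_0=0$. In the expansion $F=\sum_i x_0^if_{6-i}(x_1,x_2)$, only terms with $i\le2$, respectively $i\ge2$, occur. Hence
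\[
F(t^{-2}x_0,tx_1,tx_2)=\sum_it^{6-3i}x_0^if_{6-i}(x_1,x_2)
\]
tends to $x_0^2f_4$ as $t\to0$, respectively $t\to\infty$.

\emph{The curve has a triple point, over which its strict transform under one blowup again has a triple point.} Take the point to be $[1:0:0]$, with tangent line $x_2=0$. The strict transform has local equation $x^{-3}F(1,x,xz)$. A monomial $x_0^{6-a-b}x_1^ax_2^b$ of $F$ contributes $x^{a+b-3}z^b$, so $a+2b\ge6$. In $F(t^{-1}x_0,x_1,tx_2)$ this monomial is multiplied by $t^{a+2b-6}$. The limit as $t\to0$ therefore exists and lies in the second family.
\end{proof}

\subsection{The period domain and the period map}
\label{subsection: period map}

Let $\iota$ be the covering involution $y\mapsto-y$. The nodes can be blown up in families, so the triple $(H^2(\widetilde{S}_F,\ZZ),H_F,\iota)$ is locally constant as $[F]$ varies in $\Sigma$. Using one marking of one member, we regard $\iota$ as an isometry of $\Lambda$. Let $M\subset\Lambda$ be its invariant lattice, and put $\Lambda_T=M^\perp$. We have $H\in M$ and $\iota^*\omega_F=-\omega_F$. Hence $\iota\in\widehat{\Gamma}$, the lattice $\Lambda_T$ has signature $(2,20-\rank M)$, and there is an orthogonal decomposition
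\begin{equation}
\label{equation: decomposition}
\Lambda_{0,\QQ}=M_0\oplus\Lambda_{T,\QQ},\qquad M_0=(M\cap\Lambda_0)_\QQ\ \text{negative definite}.
\end{equation}

\begin{de}
The period domain of type $T$ is $\DD=\widehat{\DD}\cap\PP(\Lambda_{T,\CC})$, and $\Gamma$ is the centralizer of $\iota$ in $\widehat{\Gamma}$. We put $\calH_*=\calH_\infty\cap\DD$ and $X=\Gamma\bs(\DD-\calH_*)$, and write $\pi\colon X\to\widehat{X}$ for the natural map.
\end{de}

Since $\Sigma$ is connected, every member has a marking compatible with $\iota$, and two such markings differ by an element of $\Gamma$. This defines the holomorphic period map $\Prd\colon\F\to\Gamma\bs\DD$. By Theorem \ref{theorem: Torelli} its image lies in $X$, and
\begin{equation}
\label{equation: commute}
\pi\circ\Prd=\widehat{\Prd}\circ j\quad\text{on }\F.
\end{equation}
The right side is injective, so $\dim X\ge\dim\F=19-n$. On the other hand, $M$ contains $H$ and the classes of the $n$ exceptional curves, which are linearly independent. So $\dim X=20-\rank M\le19-n$, and therefore
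\begin{equation}
\label{equation: dim X}
\dim X=19-n.
\end{equation}

\begin{lem}
\label{lemma: finite}
The map $\pi$ is finite. Outside a proper closed analytic subset of $X$, each point is the only point of its fiber.
\end{lem}

\begin{proof}
For $g\in\widehat{\Gamma}$, the translate $g\DD$ is fixed pointwise by $g\iota g^{-1}$, and this element determines the coset $g\Gamma$. Let $C\subset\widehat{\DD}$ be compact. Only finitely many elements of $\widehat{\Gamma}$ have a fixed point in $C$. So $g\DD$ meets $C$ for only finitely many cosets, say $g_1\Gamma,\dots,g_r\Gamma$.

The points of $\Gamma\bs\DD$ lying over the image of $C$ in $\widehat{\Gamma}\bs\widehat{\DD}$ are those represented by $\bigcup_i(\DD\cap g_i^{-1}C)$. This set is compact, and it is finite when $C$ is a point. Hence $\Gamma\bs\DD\to\widehat{\Gamma}\bs\widehat{\DD}$ is finite, and so is its restriction $\pi$ over $\widehat{X}$.

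The domain $\DD$ spans $\Lambda_{T,\CC}$, the $(-1)$-eigenspace of $\iota$. So $g\DD=\DD$ only if $g\in\Gamma$. As the translates are locally finite, $\bigcup_{g\notin\Gamma}(\DD\cap g\DD)$ is a $\Gamma$-invariant proper closed analytic subset of $\DD$. For $z\in\DD$ outside it, $gz\in\DD$ forces $g\in\Gamma$.
\end{proof}

\subsection{The Looijenga compactification and its boundary}
\label{subsection: Looijenga}

We first state what Looijenga's construction provides. Let $L$ be a rational quadratic space of signature $(2,m)$ with $m\ge3$. Let $D$ be its type IV domain, and $\Gamma'$ an arithmetic group acting on $D$. Let $\calH$ be a finite union of $\Gamma'$-orbits of hyperplanes $v^\perp\subset L$ with $v^2<0$, and let $D^\circ\subset D$ be the complement of the corresponding hyperplane sections.

\begin{thm}[Looijenga {\cite[\S7]{Loo03}}; see also {\cite[\S4]{LS08}}]
\label{theorem: Looijenga}
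The Looijenga compactification of $\Gamma'\bs D^\circ$ is a normal projective variety that contains $\Gamma'\bs D^\circ$ as a dense open subvariety. For sufficiently divisible $k$, the bundle $\calL^{2k}$ extends to an ample line bundle on it. The boundary is a finite union of strata. Each stratum is the quotient, by a discrete group, of an open subset of $\PP((L/K)_\CC)$, where $K\subsetneq L$ is of one of three kinds:
\begin{enumerate}[\rm(a)]
\item an intersection of members of $\calH$ that contains a positive definite plane;
\item for an isotropic line $I\subset L$, an intersection of $I^\perp$ with some (possibly no) members of $\calH$ containing $I$, such that $K/I$ contains a vector of positive square;
\item for an isotropic plane $I\subset L$, the intersection of $I^\perp$ with all members of $\calH$ containing $I$.
\end{enumerate}
\end{thm}

In (b), the space $K/I$ is the span of one of the cones into which $\calH$ cuts the open positive cone of $I^\perp/I$.

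The construction applies to $L=\Lambda_{T,\QQ}$ and $\calH_*$, as we now check. An isometry of $\Lambda_T$ that preserves $\DD$ and is trivial on the discriminant group extends by the identity on $M$. Hence $\Gamma$ acts on $L$ through an arithmetic group. Let $\pr\colon\Lambda_{0,\QQ}\to L$ be the projection given by \eqref{equation: decomposition}. Since $X$ is nonempty, no $\delta\in\Delta$ has $\pr(\delta)=0$. The members of $\calH_*$ are thus the hyperplanes $\pr(\delta)^\perp$ with $\delta\in\Delta$ and $\pr(\delta)^2<0$. These normal vectors lie in the dual lattice of $\Lambda_T$ and have square in $[-2,0)$, so they fall into finitely many $\Gamma$-orbits.

Write $\overline{X}=\overline{\Gamma\bs\DD}^{\calH_*}$ for the resulting compactification of $X$.

\begin{lem}
\label{lemma: Looijenga boundary}
We have $\dim(\overline{X}-X)\le2$.
\end{lem}

\begin{proof}
Take a stratum, with $K$ and $I$ as in Theorem \ref{theorem: Looijenga}, and put $I=0$ in case (a). Let $N$ be the orthogonal complement of $K$ in $L$. The stratum has dimension $\dim N-1$, and $N$ is spanned by $I$ and some vectors $\pr(\delta)$ with $\delta\in\Delta$.

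In all three cases $I\subset N\subset I^\perp$, and $N/I$ is negative definite. Indeed, $I^\perp/I$ has $2-\dim I$ positive directions, and $K/I$ contains a positive definite subspace of that dimension. So $M_0\oplus N=\pr^{-1}(N)$ is negative semidefinite, and its vectors of square zero are exactly those of $I$.

Let $\delta_1,\delta_2\in\Delta\cap\pr^{-1}(N)$. The Cauchy--Schwarz inequality gives $|\delta_1\cdot\delta_2|\le2$, so $\delta_1\cdot\delta_2=\pm2$ by \eqref{equation: congruence}. With the same sign, $(\delta_1\pm\delta_2)^2=0$, that is, $\delta_1\pm\delta_2\in I$. Hence $\dim N/I\le1$, and the stratum has dimension at most $\dim I\le2$.
\end{proof}

\subsection{Identification of the compactifications}

\begin{proof}[Proof of Theorem \ref{theorem: main}]
Identify $\calM_1$ with $\widehat{X}$ by Theorem \ref{theorem: Torelli}. By \S\ref{subsection: GIT} and Lemma \ref{lemma: finite}, the maps
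\[
j\colon U\longrightarrow\widehat{X},\qquad \pi\colon X\longrightarrow\widehat{X}
\]
are finite and generically injective, with connected normal sources. So each is the normalization of its image, which is an irreducible closed analytic subset \cite[Chapter 8]{GR84}. Since $\F$ is dense in $U$, equation \eqref{equation: commute} gives $j(U)\subset\pi(X)$. The two images have the same dimension by \eqref{equation: dim F} and \eqref{equation: dim X}, so they are equal. By uniqueness of normalization there is a biholomorphism
\[
\phi\colon U\longrightarrow X\qquad\text{with}\qquad\pi\circ\phi=j.
\]
By \eqref{equation: commute}, $\phi(p)=\Prd(p)$ for every $p\in\F$ such that $\phi(p)$ is alone in its $\pi$-fiber. Such points are dense by Lemma \ref{lemma: finite}, so $\phi$ extends $\Prd$.

Restriction of functions from the cone over $\widehat{\DD}$ to the cone over $\DD$ takes local generators to local generators. It therefore identifies $\pi^*\calL^{2k}$ with the bundle $\calL^{2k}$ of $X$. Lemma \ref{lemma: bundles} now gives $\phi^*\calL^{2k}\cong j^*\calO(k)|_U$.

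The normal projective varieties $\overline{\F}$ and $\overline{X}$ have dimension at least $4$. By Lemmas \ref{lemma: GIT boundary} and \ref{lemma: Looijenga boundary}, the complements of $U$ and $X$ in them have codimension at least $2$. On a normal space, holomorphic sections of a line bundle extend uniquely across such a subset \cite[Chapter 7, \S4]{GR84}. The extended sections are algebraic by GAGA. We obtain isomorphisms
\[
H^0(\overline{\F},j^*\calO(kd))=H^0(U^{\mathrm{an}},j^*\calO(kd))\cong H^0(X^{\mathrm{an}},\calL^{2kd})=H^0(\overline{X},\calL^{2kd})
\]
for all $d\ge0$, compatible with products. The bundles $j^*\calO(k)$ on $\overline{\F}$ and $\calL^{2k}$ on $\overline{X}$ are ample. Taking $\Proj$ therefore gives an isomorphism of projective varieties $\overline{\F}\cong\overline{X}$.

This isomorphism agrees with $\phi$ on $U$, because the sections vanishing at $p\in U$ correspond to those vanishing at $\phi(p)$. Its restriction to the Zariski open subset $\F$ is thus $\Prd$. Hence $\Prd$ is an algebraic open embedding of $\F$ into $X$, and $X$ is Zariski open in $\Gamma\bs\DD$.
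\end{proof}

\section{Examples}
\label{section: examples}

\begin{ex}[Smooth sextics]
For $n=0$ we have $\overline{\F}=\overline{\calM}$ and $X=\widehat{X}$, and Theorem \ref{theorem: main} is the Shah--Looijenga isomorphism $\overline{\calM}\cong\overline{\widehat{\Gamma}\bs\widehat{\DD}}^{\calH_\infty}$. For any $T$, the morphism $j$ then becomes a finite morphism $\overline{\Gamma\bs\DD}^{\calH_*}\to\overline{\widehat{\Gamma}\bs\widehat{\DD}}^{\calH_\infty}$ extending $\pi$. So the two facts about compactifications on which the proof in \cite{YZ23} rests are consequences of the present argument.
\end{ex}

\begin{ex}[Three conics]
Let $T$ be the type of three transversal conics, so that $n=12$ and $\dim\F=7$. The closure of $\Sigma$ contains the second and third families in \eqref{equation: families}, whose images in $\overline{\calM}$ are surfaces \cite[Theorem 2.4]{Sha80}. Hence $\overline{\F}-U\cong\overline{X}-X$ has dimension exactly $2$, and the bounds in Lemmas \ref{lemma: GIT boundary} and \ref{lemma: Looijenga boundary} are attained.
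\end{ex}

\end{document}
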